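\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mreg}{\mathscr{M}_{\mathrm{reg}}}
\newcommand{\Ap}{\mathscr{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
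\DeclareMathOperator{\sinl}{sl}
\DeclareMathOperator{\cosl}{cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Deformations of a periodic singular minimal hypersurface]
{Deformations and desingularizations of a periodic\\ minimal hypersurface with Clifford cone singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tkachev has found a four-fold periodic embedded minimal hypersurface $\M\subset\R^4$ with three Clifford cone singularities per period. We determine all periodic minimal hypersurfaces with isolated singularities near $\M$, the lattice being allowed to vary. Up to similarity they form a nine-parameter family. Six of the parameters preserve all the singularities, and each of the other three resolves one of them. In particular, there are closed embedded minimal hypersurfaces in flat $4$-tori with exactly one singular point, and $\M$ is a limit of smooth embedded minimal hypersurfaces with the same periods. The main step is a rigidity theorem for Jacobi fields, which implies that the bounded periodic ones come from translations.
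\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Minimal hypersurfaces with isolated singularities are plentiful when a boundary is allowed. A regular minimal cone has many local deformations which keep its vertex \cite{CHS}, and several stable cones can be joined into one hypersurface \cite{Smale}. Without a boundary there are no free data with which to hold a singular point in place, and one expects such a point to be destroyed by a generic perturbation \cite{CLW}.

Recently Tkachev \cite{Tk} described a singular example without boundary. Let $\sinl$ and $\cosl$ be the lemniscatic sine and cosine, let $\varpi$ be the lemniscate constant, and put
\begin{equation}\label{Mdef}
\M=\Bigl\{x\in\R^4:\ \sum_{k=1}^4\phi(x_k)=0\Bigr\},\qquad \phi(t)=\arctan\cosl^2(\varpi t)-\frac\pi8 .
\end{equation}
By \cite[Theorems A, B and D]{Tk}, $\M$ is minimal, and its lattice of periods is
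$$
\Lambda=\Z^4\cup\bigl(\Z^4+\tfrac12(1,1,1,1)\bigr),
$$
a copy of $D_4$. Modulo $\Lambda$ it has three singular points,
$$
p_1=\tfrac12(0,0,1,1),\qquad p_2=\tfrac12(0,1,0,1),\qquad p_3=\tfrac12(0,1,1,0).
$$
The tangent cone at $p_j$ is the Clifford cone $C_j=\{\scal{D_jx}{x}=0\}$, where
$$
D_1=\diag(1,1,-1,-1),\qquad D_2=\diag(1,-1,1,-1),\qquad D_3=\diag(1,-1,-1,1).
$$
The minimality of $\M$ comes from a special identity, which gives no information about nearby hypersurfaces. Tkachev asks \cite[\S9.3]{Tk} whether $\M$ has a desingularization with the same periods, what the moduli space near $\M$ is, and whether there are periodic Jacobi fields other than translations. We answer these three questions.

By a \emph{minimal hypersurface} we mean a closed subset of $\R^4$ which is a smooth embedded hypersurface outside a discrete set and is stationary as a multiplicity-one varifold. A singular point is a \emph{Clifford singularity} if near it the hypersurface is a normal graph over a Clifford cone, of a function $u$ with $\nabla^ku=O(r^{3/2-k})$ for $k\le2$. At such a point the tangent cone is unique and the density is $\pi/2$.

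Let $\cD$ be the span of $D_1,D_2,D_3$, and let $\cB$ be the six-dimensional space of symmetric matrices with zero diagonal. Every lattice near $\Lambda$ is similar to $\Lambda_E=e^E\Lambda$ for some small $E\in\cB\oplus\cD$. For $t\ne0$, let $H^j_t$ be the smooth complete minimal hypersurface of Alencar \cite{Alencar} which is invariant under the rotations of both eigenplanes of $D_j$ and contains the circle of radius $|t|$ in the eigenplane with eigenvalue $\sgn t$. We put $H^j_0=C_j$.

Our first result embeds $\M$ in a family which contains all its neighbours.

\begin{maintheorem}\label{thA}
There are a neighbourhood $\mathcal U$ of $0$ in $\cB\times\R^3$, a continuous map $d:\mathcal U\to\cD$ which is smooth in the first variable, and a varifold-continuous family of minimal hypersurfaces $\M_{b,t}$, $(b,t)\in\mathcal U$, with $d(0,0)=0$, $\M_{0,0}=\M$, and the following properties.
\begin{enumerate}
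\item[(a)] The lattice of periods of $\M_{b,t}$ is $\Lambda_E$, where $E=b+d(b,t)$.
\item[(b)] The singular set of $\M_{b,t}$ is the union of the sets $e^E(p_j+\Lambda)$ over those $j$ for which $t_j=0$. All its points are Clifford singularities. If $t_j\ne0$, then $|t_j|^{-1}(\M_{b,t}-e^Ep_j)$ is smoothly close to $H^j_{\sgn t_j}$ on compact sets when $(b,t)$ is small.
\item[(c)] Let $E_i\to0$ in $\cB\oplus\cD$, and let $\Sigma_i$ be $\Lambda_{E_i}$-periodic minimal hypersurfaces which converge to $\M$ as varifolds. Then for every large $i$ there is exactly one $(b,t)\in\mathcal U$ such that $E_i=b+d(b,t)$ and $\Sigma_i$ is a translate of $\M_{b,t}$.
\end{enumerate}
\end{maintheorem}

Thus, for $k=0,1,2,3$, we obtain a $(9-k)$-parameter family of closed embedded minimal hypersurfaces in flat $4$-tori with exactly $k$ singular points, and by (c) there are no others near $\M$. In particular, all three singularities survive precisely when the lattice lies on the smooth six-dimensional submanifold $\{b+d(b,0)\}$. By (a), only finitely many of the hypersurfaces $\M_{b,0}$ lie in any one similarity class.

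Our second result describes how the lattice reacts when the singularities are resolved. It oscillates, and so it returns to $\Lambda$ infinitely often. Put
$$
\omega=\tfrac{\sqrt7}{2},\qquad Z(t)=\sgn(t)\,|t|^{3/2-\ii\omega},\qquad Z(0)=0.
$$

\begin{maintheorem}\label{thB}
\begin{enumerate}
\item[(a)] There is a complex number $\kappa\ne0$ such that
$$
d(0,t)=\sum_{j=1}^3\re\bigl(\kappa Z(t_j)\bigr)D_j+o(|t|^{3/2})\qquad(t\to0).
$$
\item[(b)] The torus $\R^4/\Lambda$ contains a sequence of smooth closed embedded minimal hypersurfaces which converges to $\M/\Lambda$ as varifolds. They are mutually diffeomorphic, and their Morse indices tend to infinity.
\item[(c)] For every $N$ and all sufficiently small $E\in\cB\oplus\cD$, at least $N$ pairwise non-congruent smooth hypersurfaces $\M_{b,t}$ have the lattice of periods $\Lambda_E$.
\end{enumerate}
\end{maintheorem}

Both theorems rest on a linear statement. We regard Jacobi fields as normal vector fields on the regular part $\Mreg$, and we write $X^\perp$ for the normal part of a vector field $X$.

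\begin{maintheorem}\label{thC}
Let $J$ be a Jacobi field on $\Mreg$ which is bounded near each singular point. Suppose that $J-(Bx)^\perp$ is $\Lambda$-periodic for some $B\in\cD$. Then $B=0$, and $J=v^\perp$ for a constant vector $v$.
\end{maintheorem}

Since $\M/\Lambda$ has infinite Morse index \cite[\S8]{Tk}, this cannot follow from a positivity argument alone. We use symmetries to reduce the problem to a single cell of $\M$. There we combine barriers near the boundary with a decay estimate near the singular centre.

\medskip
\noindent\textit{Background.}
The closest precedent for Theorem~\ref{thB} is Hsiang's sequence of minimal hyperspheres in $S^4$, which converges to the suspension of the Clifford torus \cite{Hsiang}. It is obtained from an ordinary differential equation, whereas $\M$ has no continuous symmetry. Carlotto \cite{Carlotto} deformed and desingularized the same suspension, removing the obstructions by conformal changes of the ambient metric. Here the metric stays flat, and the only freedom is in the lattice. The number of conditions imposed by a singular point is explained by the index formula of Carlotto, Li and Wang \cite{CLW}.

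Edelen and Spolaor \cite{ES} described the minimal hypersurfaces near an area minimizing quadratic cone. The Clifford cone is not minimizing, and we obtain the local description that we need from theorems of Marques and Neves \cite{MN} and Mazet \cite{Mazet}. Our use of weighted spaces and of blow-up arguments for uniform estimates follows the usual pattern of gluing constructions; see, for example, \cite{MP}.

\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:prelim} contains preliminaries. The estimate on a cell is proved in Section~\ref{sec:cell}, and Theorem~\ref{thC} in Section~\ref{sec:thC}. We construct the family in Section~\ref{sec:family} and show that it is complete in Section~\ref{sec:class}. Theorem~\ref{thB} is proved in Section~\ref{sec:thB}. Section~\ref{sec:remarks} discusses what remains open.

\medskip
\noindent\textit{Notation.}
We write $\nu$ for a unit normal, $L=\Delta+|A|^2$ for the Jacobi operator, and $Q(\psi)=\int(|\nabla\psi|^2-|A|^2\psi^2)$. The function $r$ is the distance to the vertex of the cone under consideration or, for periodic objects, to the set $\{p_1,p_2,p_3\}+\Lambda$.

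\section{The hypersurface and the local models}\label{sec:prelim}

\subsection{Known properties of $\M$}
We use the following facts from \cite[Theorems A--D]{Tk}.

\begin{enumerate}
\item[(M1)] $\Mreg$ is connected and real analytic. The isometries of $\M$ are the signed permutations of the coordinates followed by translations in $\Lambda$. The function $\phi$ is even and $1$-periodic, and $\phi'\ne0$ on $(0,\frac12)$.
\item[(M2)] Near $p_j$, the sum in \eqref{Mdef} is $-\varpi^2\scal{D_j(x-p_j)}{x-p_j}+O(r^4)$. Hence $\M$ is there the normal graph over $p_j+C_j$ of a function $m_j$ with $\nabla^km_j=O(r^{3-k})$ for all $k$.
\item[(M3)] Let $\sigma(t)=\sinl(\varpi t)$. In the coordinates
$$
y=\tfrac12(1,1,1,-1)+(x_1+x_2,\ x_3+x_4,\ x_1-x_2,\ x_3-x_4)
$$
the equation of $\M$ is $\sigma(y_1)\sigma(y_3)=\sigma(y_2)\sigma(y_4)$. The \emph{cell} $K=\M\cap\{y\in[0,1]^4\}$ meets the boundary of the cube in the torus $T$, the product of the boundaries of the squares in the $(y_1,y_3)$- and $(y_2,y_4)$-planes. The singular points in $K$ are the centre and the sixteen vertices of the cube.
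\end{enumerate}

\subsection{Cut-off arguments}
For a positive function $w$ and a compactly supported Lipschitz function $\psi$ we have the identity
\begin{equation}\label{ground}
Q(\psi)=\int w^2|\nabla(\psi/w)|^2-\int\psi^2\,\frac{Lw}{w}.
\end{equation}
It remains true for Lipschitz, piecewise smooth $w$, with $Lw$ understood as a measure.

\begin{lemma}\label{lem:cutoff}
Let $U\subset\Mreg$ be open and relatively compact in $\M$, or in $\M/\Z^4$. Let $\psi\ge0$ be bounded and locally Lipschitz on $U$, and let it tend to $0$ at the regular points of $\partial U$. Suppose that $L\psi\ge-g$ weakly on $\{\psi>0\}$, where $g\ge0$. Then there are compactly supported Lipschitz functions $0\le\psi_k\le\psi$ with $\psi_k\to\psi$ pointwise and $\limsup Q(\psi_k)\le\int g\psi$.
\end{lemma}

\begin{proof}
Since $\M$ has cubic area growth at its singular points, there are cut-off functions $\eta_k\to1$ which vanish near these points and satisfy $\int|\nabla\eta_k|^2\to0$. Put $\psi_k=\eta_k(\psi-\frac1k)_+$. Testing the inequality with $\eta_k\psi_k$ gives
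$$
Q(\psi_k)\le\int g\psi+\int|\nabla\eta_k|^2\psi^2+\frac1k\int|A|^2\psi .
$$
The last two terms tend to $0$, because $|A|^2=O(r^{-2})$ is integrable.
\end{proof}

\begin{corollary}\label{cor:ground}
Let $U\neq\emptyset$ be as above. Let $Lf=0$ on $\Mreg$, with $f$ bounded on $U$ and zero at the regular points of $\partial U$. If $e$ is a constant vector and $\scal e\nu$ has no zeros in $U$, then $f$ is a constant multiple of $\scal e\nu$ on $\Mreg$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:cutoff} to the positive and negative parts of $f$, and \eqref{ground} with $w=|\scal e\nu|$. This shows that $f/\scal e\nu$ is locally constant on $U$. The claim follows by analyticity and (M1).
\end{proof}

\subsection{The cone and its smoothings}
Write $C=C_1$, $H_t=H^1_t$ and $H=H_1$. On $C$, the Jacobi fields with angular dependence $e^{\ii(k\varphi_1+l\varphi_2)}$ are spanned by the powers $r^\gamma$ with
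\begin{equation}\label{roots}
\gamma(\gamma+1)=2(k^2+l^2-1).
\end{equation}
The exponents are $-\frac12\pm\ii\omega$ for $k=l=0$, and real otherwise. None lies in $(1,2)$.

We use the standard asymptotic expansion on a cone \cite{CHS,LM}. Suppose that $f=O(r^{a})$ and $Lf=O(r^{a'-2})$ at the vertex, in scale-invariant H\"older norms, where $a'>a$ is not the real part of an exponent. Then $f$ is the sum of homogeneous Jacobi fields with $a\le\re\gamma<a'$ and of a remainder $O(r^{a'})$.

The hypersurface $H$ is generated by a curve $(\alpha,\beta)$ in the quadrant, which starts vertically at $(1,0)$. Its tangent angle $\vartheta$ satisfies
$$
\vartheta'=\frac{\cos\vartheta}{\beta}-\frac{\sin\vartheta}{\alpha},\qquad \vartheta'(0)=-\tfrac12 .
$$
The signs of $\vartheta'$ at $\vartheta=0$ and $\vartheta=\frac\pi2$ show that $0<\vartheta<\frac\pi2$ after the initial point. In particular $r\ge1$ on $H$.

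With the time $\int r^{-1}\,d\ell$, where $\ell$ is arclength, the pair $(\arctan(\beta/\alpha),\vartheta)$ solves a planar autonomous system. It converges to the equilibrium $(\frac\pi4,\frac\pi4)$ \cite{Alencar,Mazet}, which is a focus with eigenvalues $-\frac32\pm\ii\omega$. A nonconstant trajectory converging to such a focus has a nonzero leading term. Hence, for $r\ge\mathrm{const}\cdot|t|$, the hypersurface $H^j_t$ is the graph over $C_j$, in the direction $D_jx/|x|$, of a function
\begin{equation}\label{ht}
h_t(r)=\re\bigl(c_0Z(t)\,r^{-1/2+\ii\omega}\bigr)+O(|t|^3r^{-2}),\qquad c_0\ne0 .
\end{equation}
The expansion may be differentiated.

For $t\ne0$, let $\cK_t$ be the nine-dimensional space of Jacobi fields on $H_t$ generated by translations, rotations and the dilation. We call a normal field on $H_t$ \emph{normalized} if it is orthogonal to $\cK_t$ in $L^2(H_t\cap B_{2|t|})$, and similarly for $H_t^j$.

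\begin{lemma}\label{lem:liouville}
Let $1<\mu<2$. A Jacobi field bounded by a multiple of $r^\mu$ vanishes if it is defined on $C\setminus\{0\}$, or if it is defined on $H$ and normalized.
\end{lemma}

\begin{proof}
The first case follows from \eqref{roots}. On $H$ we must show that the field lies in $\cK_1$. Its Fourier coefficient $f$ of order $(k,l)$ solves an ordinary differential equation with angular potential $k^2/\alpha^2+l^2/\beta^2$. The solutions which are regular at $\beta=0$ form a one-dimensional space, and they are $O(\beta^{|l|})$. For $|k|,|l|\le1$ they come from $\cK_1$. In particular, $\sin\vartheta$ and $\cos\vartheta$ are the solutions of order $(1,0)$ and $(0,1)$.

For all other $(k,l)$, the larger exponent in \eqref{roots} is at least $2$ and the smaller is negative. So $f\to0$ at infinity. Divide $f$ by $\cos\vartheta$ if $|l|\ge2$, and by $\sin\vartheta$ otherwise. The quotient tends to $0$ at infinity, and also at $\beta=0$ if $l\ne0$. The potential for $f$ is strictly larger than that for the divisor, so the quotient has no positive maximum and no negative minimum on $H$. Hence $f=0$.
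\end{proof}

\begin{lemma}\label{lem:normalize}
If a hypersurface is sufficiently $C^2$-close to $H$ in $B_4$, then there is a similarity close to the identity which turns it, over $H\cap B_2$, into the graph of a normalized field. Among similarities close to the identity it is unique up to the stabilizer of $H$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem on a nine-dimensional slice transverse to the stabilizer. The relevant derivative is the Gram matrix of a basis of $\cK_1$ in $L^2(H\cap B_2)$. It is invertible by analyticity.
\end{proof}

\section{The Jacobi operator on a cell}\label{sec:cell}

Put $z_1=(y_1-\frac12)+\ii(y_3-\frac12)$ and $z_2=(y_2-\frac12)+\ii(y_4-\frac12)$. We call a function on $K$ \emph{symmetric} if it is invariant under each of the two quarter-turns $z_i\mapsto\ii z_i$. This section proves the following.

\begin{proposition}\label{pro:cell}
Let $f$ be a bounded symmetric solution of $Lf=0$ on $K\cap\Mreg$, continuous up to the regular points of $T$. If $\beta\le f\le\frac32\beta$ at these points for some constant $\beta\ge0$, then $f=0$.
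\end{proposition}

\subsection{Coordinates}
The function $l=\sigma(y_1)\sigma(y_3)$ satisfies $|Dl|^2=(1-l^2)k$ and $\Delta l=-2lk$, where $k=\varpi^2(\sigma^2(y_1)+\sigma^2(y_3))$ \cite[proof of Lemma~3.1]{Tk}. Hence $\operatorname{artanh}l$ is harmonic in the square away from the centre. It vanishes on the boundary and is $-\log|z_1|+O(1)$ at the centre. So it equals $-\log|\zeta(z_1)|$, where $\zeta$ maps the square conformally onto the unit disc, with $\zeta(0)=0$ and $\zeta'(0)>0$.

Write $\zeta(z_i)^4=e^{-s_i+\ii\theta_i}$, with $\theta_i\in\R/8\pi\Z$. The Schwarz--Christoffel formula reads $dz=\mathrm{const}\cdot(1+\zeta^4)^{-1/2}d\zeta$. After a homothety, the Euclidean metric therefore becomes
$$
\sum_{i=1}^2F_i^{-1}(ds_i^2+d\theta_i^2),\qquad F_i=\sqrt{2\cosh s_i+2\cos\theta_i}.
$$
The cell is $K=\{s_1=s_2\}$, and we denote the common value by $s$. The torus $T$ is $\{s=0\}$, and near the centre $r$ is comparable to $e^{-s/4}$. Symmetric functions are those which are $2\pi$-periodic in $\theta_1$ and $\theta_2$. On $K$ put
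$$
c=\cosh s,\quad W=F_1+F_2,\quad P=F_1F_2,\quad\rho=W^{-1/2},\quad S=\frac{\sinh s}{2P},\quad V=\frac{c}{2P}-\frac18 .
$$
Then $2\sinh\frac s2\le F_i\le2\cosh\frac s2$, $\ 2c-2\le P\le2c+2$, and $\rho_s=-S\rho$. We write
$$
\av g_s=\int\rho\,g(s,\theta_1,\theta_2)\,d\theta_1d\theta_2 .
$$

\begin{lemma}\label{lem:operator}
On $K$ we have $\frac PW\,d\mathrm{vol}=\rho\,ds\,d\theta_1d\theta_2$ and
\begin{equation}\label{L}
\frac WP\,\rho\,Lf=(\rho f_s)_s+\Bigl(\frac{\sqrt W}{F_2}f_{\theta_1}\Bigr)_{\theta_1}+\Bigl(\frac{\sqrt W}{F_1}f_{\theta_2}\Bigr)_{\theta_2}+\rho Vf .
\end{equation}
For a function $\Phi(s)$,
\begin{align}
WL\Phi&=P\Phi''-\tfrac12\sinh s\;\Phi'+\bigl(\tfrac c2-\tfrac P8\bigr)\Phi,\label{Lrad}\\
WL(\rho\Phi)&=\rho\bigl(P\Phi''-\tfrac32\sinh s\;\Phi'+\tfrac c2\,\Phi\bigr).\label{Lrho}
\end{align}
\end{lemma}

\begin{proof}
The induced metric is $\frac WP\,ds^2+F_1^{-1}d\theta_1^2+F_2^{-1}d\theta_2^2$. This gives the volume element and the Laplacian.

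The function $u=s_1-s_2$ is harmonic, and $|Du|^2=W$. Its level sets have mean curvature
$$
\operatorname{div}\frac{Du}{|Du|}=-\frac{\sinh s_1-\sinh s_2}{2W^{3/2}} .
$$
They move with normal speed $\rho$, so differentiation at $u=0$ gives $WL\rho=\frac c2\rho$.

The Hessian of $s_i$ is trace-free in its plane. Its square is therefore $\frac12n_i$ times the identity of that plane, where $n_i=2|D\sqrt{F_i}|^2=\frac c2-\frac18F_i^2$. Since $D^2u(\nu,\nu)=0$ on $K$,
$$
W|A|^2=|D^2u|^2-2|D^2u\,\nu|^2=\frac{n_1F_2+n_2F_1}{W}=\frac c2-\frac P8 .
$$
This proves \eqref{L} and \eqref{Lrad}. Formula \eqref{Lrho} follows by the product rule.
\end{proof}

\subsection{Decay towards the centre}
Near the centre a bounded symmetric solution decays quickly and has almost zero mean. We need explicit constants.

\begin{lemma}\label{lem:tail}
Let $f$ be a bounded symmetric solution of $Lf=0$ on $\{s>0\}$, and put $N(s)=\av{f^2}_s^{1/2}$. Then
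$$
N(s)\le N(2)\,e^{-1.2(s-2)}\quad(s\ge2),\qquad |\av f_2|\le0.07\,\av1_2^{1/2}N(2).
$$
\end{lemma}

\begin{proof}
For symmetric functions, $k$ and $l$ in \eqref{roots} are multiples of $4$. So no exponent has real part in $(-\frac12,5)$. By (M2) and repeated use of the expansion on the cone, $f=O(r^{9/2})$. As $\rho=O(e^{-s/4})$, we get $N=O(e^{-5s/4})$. Hence $e^{1.2s}N(s)$ attains its maximum over $[2,\infty)$ at some point $s_0$. We may assume that $N(s_0)>0$. We prove the estimate for the mean at $s_0$, and then show that $s_0=2$.

\emph{Step 1: the mean.} Let $M(s)=\av f_s$ and $\Pi(s)=\av{f_s}_s$. By \eqref{L},
$$
\Pi'=-\tfrac18M-e_1,\qquad M'=\Pi-\tfrac14M-e_2,
$$
where $e_1=\av{(V-\frac18)f}_s$ and $e_2=\av{(S-\frac14)f}_s$. For $s\ge2$,
$$
|V-\tfrac18|\le\frac1{4(c-1)}\le0.091\,e^{2-s},\qquad |S-\tfrac14|\le\frac1{2(e^s-1)}\le0.079\,e^{2-s}.
$$
The function $\av1_s$ decreases. So, with $n=\av1_{s_0}^{1/2}N(s_0)$ and $\tau\ge0$,
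$$
|e_1(s_0+\tau)|\le0.091\,n\,e^{-2.2\tau},\qquad|e_2(s_0+\tau)|\le0.079\,n\,e^{-2.2\tau}.
$$
Now $M''+\frac14M'+\frac18M=-e_1-e_2'$. The homogeneous solutions have size $e^{-s/8}$, and $M$ decays faster. Therefore
$$
M(s_0)=\int_0^\infty\bigl(\Gamma'(\tau)\,e_2(s_0+\tau)-\Gamma(\tau)\,e_1(s_0+\tau)\bigr)\,d\tau,\qquad
\Gamma(\tau)=\tfrac8{\sqrt7}\,e^{\tau/8}\sin\tfrac{\sqrt7\,\tau}8 .
$$
Since $|\Gamma|\le\tau e^{\tau/8}$ and $|\Gamma'|\le(1+\frac\tau8)e^{\tau/8}$, we obtain
\begin{equation}\label{mean}
|M(s_0)|\le n\int_0^\infty\bigl(0.091\,\tau+0.079\,(1+\tfrac\tau8)\bigr)e^{-2\tau}\,d\tau\le0.07\,n .
\end{equation}

\emph{Step 2: convexity.} The function $N$ is the $L^2(d\theta_1d\theta_2)$-norm of $w=\rho^{1/2}f$. So \eqref{L} gives
$$
NN''\ge\int ww_{ss}=\int\sqrt W\Bigl(\frac{f_{\theta_1}^2}{F_2}+\frac{f_{\theta_2}^2}{F_1}\Bigr)-\av{V_1f^2}_s,\qquad V_1=V-\tfrac14S^2+\tfrac12S_s .
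$$
We have $P_s/P=\sinh s\,(F_1^{-2}+F_2^{-2})\ge2\sinh s/P$. Hence, for $s\ge2$,
$$
V_1\le\frac{3c}{4P}-\frac{9\sinh^2s}{16P^2}-\frac18\le\frac14\coth^2s-\frac18<0.15 .
$$
Let $\chi=\tanh\frac s2\ge0.76$. The bounds for $F_i$ give $\min(\sqrt W/F_i)\ge\sqrt{2\chi(1+\chi)}\,\max\rho$ on each torus. By the Poincar\'e inequality for $2\pi$-periodic functions, the gradient term is thus at least
$$
1.63\,\min_{a\in\R}\av{(f-a)^2}_s=1.63\,\bigl(N^2-M^2/\av1_s\bigr).
$$
With \eqref{mean} this gives $N''(s_0)>1.47\,N(s_0)$. If $s_0>2$, the interior maximum of $e^{1.2s}N$ would give $N''(s_0)\le1.44\,N(s_0)$. Hence $s_0=2$.
\end{proof}

\subsection{Barriers}
Put
$$
G(s)=\exp\Bigl(\frac25-\frac{(s-4)^2}{10}\Bigr),\qquad q(s)=\frac{(s-3.4)_+}{8}+\frac{(s-3.4)_+^2}{25}.
$$
Then $G(2)=1$ and $G'(2)=\frac25$. Moreover,
\begin{equation}\label{qint}
\int_2^\infty q(s)\,e^{-2.4(s-2)}\,ds=e^{-3.36}\Bigl(\frac1{8\cdot2.4^2}+\frac2{25\cdot2.4^3}\Bigr)<10^{-3}.
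\end{equation}

\begin{lemma}\label{lem:G}
For $s\ge2$ we have $L(\rho G)\le\frac PW\,q\,\rho G$. Every Lipschitz function $\psi$ with compact support in $\{0<s<\infty\}$ satisfies
\begin{equation}\label{coercive}
Q(\psi)\ge\tfrac1{10}\av{\psi^2}_2-\int_2^\infty q(s)\av{\psi^2}_s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=G'/G=(4-s)/5$. By \eqref{Lrho}, the first claim says that
$$
I:=z^2-\tfrac15+\frac c{2P}\,(1-3z\tanh s)\le q .
$$
For $2\le s\le3$ we have $0.2\le z\le0.4$, $P/c\ge1.46$ and $\tanh s\ge0.96$. Therefore
$$
IP/c\le1.46\,(z^2-0.2)+0.5-1.44\,z .
$$
The right-hand side is convex in $z$ and negative at $z=0.2$ and $z=0.4$. For $s\ge3$ we have $P/c\ge1.8$ and $0<1-3z\tanh s\le1.003-3z$. With $\tau=s-3.4\ge-0.4$ this gives
$$
I\le z^2-\tfrac56z+0.08=-0.0056+(\tfrac16-0.048)\,\tau+\tfrac1{25}\tau^2\le q .
$$

Now apply \eqref{ground} with $w=\rho\Phi$, where $\Phi=s$ on $(0,2]$ and $\Phi=2G$ on $[2,\infty)$. On $(0,2)$ we have $Lw\le0$, because $s\le3\tanh s$. At $s=2$ the function $\Phi'/\Phi$ drops from $\frac12$ to $\frac25$, which contributes the first term of \eqref{coercive}.
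\end{proof}

Let $\Phi_1=10s+3\sqrt s$ on $[0,2]$ and $\Phi_1=\Phi_1(2)G$ on $[2,\infty)$. Define
$$
f^-=\beta\,\bigl(1-\tfrac s{3.4}\bigr)_+,\qquad f^+=\tfrac32\beta\,\bigl((1-\tfrac s2)_++\rho\Phi_1\bigr).
$$

\begin{lemma}\label{lem:barriers}
In the weak sense, $Lf^-\ge0$ and $Lf^+\le\frac PW\,qf^+$ on $\{s>0\}$. At the regular points of $T$ we have $f^-=\beta$ and $f^+=\frac32\beta$. On $\{s=2\}$ we have $0.4\beta\le f^-\le f^+\le17\beta$.
\end{lemma}

\begin{proof}
The function $f^-$ is nonnegative, convex and non-increasing in $s$, and $P\le4c$. So $Lf^-\ge0$ by \eqref{Lrad}. The inequality for $f^+$ on $\{s>2\}$ is Lemma~\ref{lem:G}.

Let $0<s<2$. By \eqref{Lrad}, $WL(1-\frac s2)\le\frac14\sinh s+\frac c2(1-\frac s2)\le\frac c2$. By \eqref{Lrho}, with $\chi=s^{-1}\tanh s$,
$$
-\frac{WL(\rho\Phi_1)}{\rho}=\tfrac34Ps^{-3/2}+c\sqrt s\,\Bigl[5\sqrt s\,(3\chi-1)+\tfrac94\chi-\tfrac32\Bigr].
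$$
If $s\le\frac12$, then $\chi\ge0.92$ and the bracket exceeds $0.5$. If $\frac12\le s\le2$, then $\chi\ge0.48$ and the bracket exceeds $1$. In both cases it is at least $c/6$. Also $P\ge\frac12sW$, since $F_i\ge s$. So the right-hand side is at least
$$
\tfrac38Ws^{-1/2}+\tfrac16c^2s^{1/2}\ge\tfrac c2\sqrt W .
$$
Hence $Lf^+\le0$ on $\{0<s<2\}$.

On $\{s=2\}$ we have $2.16\le\sqrt W\le2.49$ and $\Phi_1<24.25$. The derivative $\Phi_1'$ drops there from more than $11.06$ to less than $9.7$. The drop exceeds $\frac12\sqrt W$, so $\partial_sf^+$ jumps downwards, as required. The same numbers give the bounds on $\{s=2\}$. The boundary values are clear, since $W>0$ at the regular points of $T$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:cell}}
Put $\psi_1=(f-f^+)_+$ and $\psi_2=(f^--f)_+$. These functions are bounded and vanish at the regular points of $T$. Apply Lemma~\ref{lem:cutoff} with $g=\frac PWqf^+$ and with $g=0$, respectively, and combine it with \eqref{coercive}. By dominated convergence,
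$$
\tfrac1{10}\av{\psi_1^2+\psi_2^2}_2\le\int_2^\infty q\,\av{\psi_1(\psi_1+f^+)+\psi_2^2}_s\,ds .
$$
Where $q>0$ we have $f^-=0$, and so $\psi_1(\psi_1+f^+)+\psi_2^2\le f^2$. Write $N=N(2)$ and $a=\av1_2$. Lemma~\ref{lem:tail} and \eqref{qint} give $\av{\psi_1^2+\psi_2^2}_2\le10^{-2}N^2$.

On $\{s=2\}$ the functions $\psi_1,\psi_2$ are never both positive, and $\tilde f=f-\psi_1+\psi_2$ takes values in $[0.4\beta,17\beta]$. By the last estimate and Lemma~\ref{lem:tail},
$$
\av{\tilde f^2}_2^{1/2}\ge0.9\,N,\qquad\av{\tilde f}_2\le(0.07+0.1)\sqrt a\,N .
$$
If $\beta=0$, then $\tilde f=0$ and so $N=0$. If $\beta>0$, we integrate $(\tilde f-0.4\beta)(17\beta-\tilde f)\ge0$ and use the inequality of arithmetic and geometric means:
$$
\av{\tilde f}_2\ge\frac{2\sqrt{0.4\cdot17}}{17.4}\,\sqrt a\,\av{\tilde f^2}_2^{1/2}\ge0.26\sqrt a\,N .
$$
Again $N=0$. By Lemma~\ref{lem:tail}, $f$ vanishes for $s\ge2$, and by analyticity it vanishes on $K$. \qed

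\section{Periodic Jacobi fields: proof of Theorem~\ref{thC}}\label{sec:thC}

Let $\mathcal V$ be the space of all fields $J$ as in the theorem. The matrix $B$ is determined by $J$, because no nonzero constant vector is everywhere tangent to $\M$. The signed permutations of coordinates act on $\mathcal V$, and they act on $B$ by conjugation.

\emph{Step 1: sign changes.} Let $\varepsilon_k$ be the reflection $x_k\mapsto-x_k$. It commutes with $B$, so $J-\varepsilon_kJ$ is periodic. The scalar part of this field is odd and $1$-periodic in $x_k$. Hence it vanishes for $x_k=0$ and $x_k=\frac12$. Between these hyperplanes $\scal{e_k}\nu\ne0$ by (M1). By Corollary~\ref{cor:ground}, $J-\varepsilon_kJ$ is a multiple of $e_k^\perp$. After subtracting a translation field from $J$, we may assume that $J$ is invariant under every $\varepsilon_k$. It remains to show that then $J=0$.

\emph{Step 2: permutations.} The Klein four-group of permutations acts on the space of such fields. Each of its characters is trivial on one of its three involutions, and these involutions are conjugate in $S_4$. So it suffices to consider a field $J$ which is also invariant under $\pi=(12)(34)$. Then $B$ commutes with $\pi$, so $B$ is a multiple of $D_1$.

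The field $Y=J-(Bx)^\perp$ is invariant under the group generated by $\Lambda$, $\pi$ and the $\varepsilon_k$. Consider a plane $\{y_i=m,\ y_j=n\}$, with $i\in\{1,3\}$, $j\in\{2,4\}$ and $m,n\in\Z$. By (M3), it lies in $\M$, and the half-turn about it preserves $\M$. The linear part of this half-turn is $\pi$ composed with sign changes. By (M1), the half-turn belongs to the above group. It fixes the plane and reverses the normal of $\M$ along it. Hence $Y=0$ on the plane, and therefore at all regular points of $T$.

\emph{Step 3: the cell.} Let $p=(0,0,\frac12,-\frac12)$ be the centre of $K$. The function
$$
f=\scal{Y+B(x-p)}{\nu}
$$
solves $Lf=0$ and is bounded on $K$. It is invariant under the reflections in the hyperplanes through $p$ orthogonal to the $x_k$-axes. These are the reflections in the diagonals of the two squares.

The reflection $y_k\mapsto1-y_k$ also preserves $K$ and the values of $f$ on $T$. So the odd part of $f$ under it vanishes on $T$ and on $\{y_k=\frac12\}$. The $y_k$-component of $\nu$ has no zeros in the interior of $K\cap\{y_k<\frac12\}$. By Corollary~\ref{cor:ground}, the odd part is a multiple of this component. The component does not vanish identically on $T$, so the odd part is zero. Thus $f$ is symmetric.

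In the coordinates of Section~\ref{sec:cell}, $D_1(x-p)$ is a constant multiple of $(z_1,-z_2)$, and $\nu=\pm\rho\,(Ds_1,-Ds_2)$. On the boundary of the $i$th square, $\scal{z_i}{Ds_i}$ is a fixed negative multiple of $|Ds_i|=\sqrt{F_i}$. Hence on $T$ the function $f$ is a constant multiple of
$$
\frac{\sqrt{F_1}+\sqrt{F_2}}{\sqrt{F_1+F_2}}\in[1,\sqrt2],
$$
and the constant is zero only if $B=0$. Proposition~\ref{pro:cell}, applied to $f$ or $-f$, gives $f=0$ on $K$. Thus $B=0$, and $J=0$ by analyticity. \qed

\section{Construction of the family: proof of Theorem~\ref{thA}(a),(b)}\label{sec:family}

\subsection{Approximate solutions}
Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Fix a small $r_0>0$, and a constant $R\ge4$ such that \eqref{ht} describes $H^j_t$ for $r\ge R|t|/2$. For small $t\in\R^3$ we define a $\Lambda$-periodic hypersurface $\Ap_t$ by modifying $\M$ near those points $p_j+\Lambda$ for which $t_j\ne0$. Near $p_j$ it coincides with $p_j+H^j_{t_j}$ for $r\le R|t_j|$. Further out it is the graph over $p_j+C_j$ of
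$$
\Bigl(1-\chi\Bigl(\frac r{2R|t_j|}\Bigr)\Bigr)m_j+\chi\Bigl(\frac r{r_0}\Bigr)h_{t_j}.
$$
It is invariant under $x\mapsto-x$. At the scale $r$, its curvature with all derivatives is uniformly bounded, and it has a tubular neighbourhood of uniform width.

For a normal field $u$, let $\|u\|_{k,\mu}$ be the supremum over $x$ of $r(x)^{-\mu}$ times the scale-invariant $C^{k,1/2}$-norm of $u$ in $B_{r(x)/2}(x)$. The mean curvature of $\Ap_t$ satisfies
\begin{equation}\label{error}
\|\vec H(\Ap_t)\|_{0,-1/2}\le\mathrm{const}\cdot|t|^{3/2}.
\end{equation}
Indeed, for $r\le4R|t_j|$ the hypersurface differs from $p_j+H^j_{t_j}$ by $O(r^3)$, and $r$ is comparable to $|t_j|$. For $4R|t_j|\le r\le r_0$, both $m_j$ and $h_{t_j}$ have minimal graphs. The error is then the interaction term, of size $r^{-3}\cdot r^3\cdot|t_j|^{3/2}r^{-1/2}$. For $r\ge r_0$ the error is $O(|t|^{3/2})$.

\subsection{The parameters}
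Let $\mathfrak m_j$ be the four-dimensional space of skew matrices which anticommute with $D_j$. It parametrizes the rotations of $C_j$ modulo its stabilizer. Let $\cP$ be the space of tuples $\lambda=(d,(a_j),(\Omega_j))$, where $d\in\cD$, $a_j\in\R^4$, $\Omega_j\in\mathfrak m_j$, and $a_1=0$. For small $\lambda\in\cP$ and $b\in\cB$, put $E=b+d$ and
$$
\Theta_{\lambda,b}(x)=e^Ex+\sum_{j=1}^3\ \sum_{p\in p_j+\Lambda}\chi\Bigl(\frac{|x-p|}{2r_0}\Bigr)\bigl(a_j+(e^{\Omega_j}-e^E)(x-p)\bigr).
$$
This is a diffeomorphism of $\R^4$ with $\Theta_{\lambda,b}(x+n)=\Theta_{\lambda,b}(x)+e^En$ for $n\in\Lambda$. It is a rigid motion on each ball $B_{2r_0}(p)$. The pull-back $g_{\lambda,b}$ of the Euclidean metric is therefore $\Lambda$-periodic, and it is the Euclidean metric on these balls.

Let $\mathcal X_t$ be the space of periodic normal fields $u$ on the regular part of $\Ap_t$ with $\|u\|_{2,3/2}<\infty$ which are normalized on $p_j+H^j_{t_j}$ whenever $t_j\ne0$. Let $\mathcal Y_t$ be the space of periodic normal fields with finite norm $\|\cdot\|_{0,-1/2}$. For small arguments, let $\cH_t(u,\lambda,b)\in\mathcal Y_t$ be the mean curvature vector of the graph $\{x+u(x)\}$ in the metric $g_{\lambda,b}$, projected to the normal bundle of $\Ap_t$. It vanishes exactly when the image of the graph under $\Theta_{\lambda,b}$ has zero mean curvature.

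The map $\cH_t$ is smooth. Let $\cL_t$ be its derivative in $(u,\lambda)$ at the origin, and write $\|(u,\lambda)\|=\|u\|_{2,3/2}+|\lambda|$. At the scale $r$ the field $u$ has relative size at most $r^{1/2}\|u\|_{2,3/2}$, and the metric varies only where $r\ge2r_0$. Together with \eqref{error}, this gives, uniformly in $t$,
\begin{equation}\label{nonlinear}
\begin{aligned}
\|\cH_t(0,0,b)\|&\le\mathrm{const}\cdot(|b|+|t|^{3/2}),\\
\|D_{u,\lambda}\cH_t(u,\lambda,b)-\cL_t\|&\le\mathrm{const}\cdot(\|(u,\lambda)\|+|b|).
\end{aligned}
\end{equation}

\subsection{The linear estimate}

\begin{proposition}\label{pro:linear}
For all small $t\in\R^3$ and all $(u,\lambda)\in\mathcal X_t\times\cP$,
$$
\|(u,\lambda)\|\le\mathrm{const}\cdot\|\cL_t(u,\lambda)\|_{0,-1/2},
$$
with a constant independent of $t$.
\end{proposition}

\begin{proof}
Otherwise there are $t^i\to0$ and $(u_i,\lambda_i)$ of norm one with $\cL_{t^i}(u_i,\lambda_i)\to0$. Along a subsequence, $\lambda_i\to\lambda$ and $u_i\to u$ locally in $C^2$ on $\Mreg$, where $u=O(r^{3/2})$. Let $X$ be the derivative of $\Theta_{\tau\lambda,0}$ at $\tau=0$. Then $J=u+X^\perp$ is a locally bounded Jacobi field, and $J-(d\cdot x)^\perp$ is periodic. By Theorem~\ref{thC}, $d=0$ and $J=v^\perp$. Near $p_j$ this says that
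$$
\bigl(a_j-v+\Omega_j(x-p_j)\bigr)^\perp=O(r^{3/2}).
$$
Passing to the tangent cone, we get first $a_j=v$ and then $\Omega_j=0$. Since $a_1=0$, we conclude that $\lambda=0$ and $u=0$.

By Schauder estimates, $\sup r^{-3/2}|u_i|$ is bounded away from zero. Choose points at which half of the supremum is attained. Since $u=0$, their distances $r_i$ from some $p_j$ tend to zero along a subsequence. We have $r_i\ge|t^i_j|$. Dilate by $1/r_i$ about $p_j$ and divide $u_i$ by $r_i^{3/2}$. In the limit we obtain a nonzero Jacobi field bounded by $r^{3/2}$. It is defined either on $C_j\setminus\{0\}$, or on some $H^j_\tau$ with $\tau\neq0$, where it is normalized. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

Call a field \emph{even} if it is invariant under $x\mapsto-x$, and call $\lambda$ even if all $a_j$ vanish. The map $\cH_t$ takes even pairs to even fields.

\begin{corollary}\label{cor:onto}
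For small $t$, the operator $\cL_t$ maps the even pairs in $\mathcal X_t\times\cP$ isomorphically onto the even fields in $\mathcal Y_t$.
\end{corollary}

\begin{proof}
Suppose first that all $t_j\ne0$, so that $\Ap_t/\Lambda$ is smooth and closed. On all even fields, the derivative in $u$ is an elliptic operator with the symbol of the Laplacian, and it has index zero. Since $2p_j\in\Lambda$, an even field is invariant under the point reflection in $p_j$. So it is automatically orthogonal to the translation fields on the $j$th neck. The normalization thus imposes $3\cdot5=15$ conditions. There are also $3+3\cdot4=15$ even parameters. Hence $\cL_t$ has index zero, and it is injective by Proposition~\ref{pro:linear}.

For general $t$, choose $t^i\to t$ with nonzero components. Cut off a given even field in shrinking neighbourhoods of the singular points and transfer it to $\Ap_{t^i}$; its norm stays bounded. Solve there, and pass to the limit by Proposition~\ref{pro:linear}.
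\end{proof}

\subsection{Proof of Theorem~\ref{thA}(a),(b)}
By \eqref{nonlinear}, Proposition~\ref{pro:linear}, Corollary~\ref{cor:onto} and the contraction principle, the equation $\cH_t(u,\lambda,b)=0$ has an even solution for all small $(b,t)$. It depends smoothly on $b$, and
\begin{equation}\label{size}
\|(u,\lambda)\|\le\mathrm{const}\cdot(|b|+|t|^{3/2}).
\end{equation}
Proposition~\ref{pro:linear} does not require evenness. So, by \eqref{nonlinear}, there is $\varepsilon_0>0$, independent of small $(b,t)$, such that
\begin{equation}\label{unique}
\text{this is the only solution in $\mathcal X_t\times\cP$ with $\|(u,\lambda)\|\le\varepsilon_0$.}
\end{equation}
By compactness and \eqref{unique}, $\lambda$ depends continuously on $(b,t)$, and so does $u$ in $C^2$ away from the points $p_j+\Lambda$.

Let $d(b,t)$ be the first component of $\lambda$, and let $\M_{b,t}$ be the image of the graph of $u$ under $\Theta_{\lambda,b}$. It is embedded, because $u$ is small at the scale $r$. Its area in balls of radius $\tau$ about the points $e^Ep_j$ is uniformly $O(\tau^3)$. This gives stationarity across the singular points, by the usual cut-off argument, and it gives varifold continuity. Part (b) follows from \eqref{size}, (M2) and the definition of the norm.

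Clearly $\Lambda_E$ consists of periods of $\M_{b,t}$. Suppose that there were further periods $v_i$ along a sequence $(b,t)\to0$. Reduce them modulo the lattices. Their limits are periods of $\M$, so we may assume that $0\ne v_i\to0$. The multiples of $v_i$ then accumulate along a line of periods of $\M$, which is impossible. This proves (a) when $\mathcal U$ is small. \qed

\section{Classification: proof of Theorem~\ref{thA}(c)}\label{sec:class}

\subsection{Known regularity results}
Our hypersurfaces have no boundary mod $2$. This property passes to varifold limits of stationary integral varifolds \cite{White}. We use the following facts.

\begin{enumerate}
\item[(R1)] A stationary integral hypercone in $\R^4$ without boundary mod $2$ and with density less than $2$ has a smooth embedded link of multiplicity one. This follows from dimension reduction and Allard's theorem \cite{Allard}, since the vertices of the geodesic nets that can occur have even valence. If the cone is not flat, its density is at least $\pi/2$, with equality only for Clifford cones \cite{Almgren}, \cite[Theorem~B]{MN}.
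\item[(R2)] An embedded minimal torus in $S^3$ is a Clifford torus \cite{Brendle}.
\item[(R3)] A smooth proper minimal hypersurface in $\R^4$ with density $\pi/2$ at infinity is similar to $H$ \cite[Corollary~2]{Mazet}.
\item[(R4)] If a tangent cone at a point is a multiplicity-one Clifford cone, then near this point the hypersurface is a graph over the cone of size $O(r^{1+\epsilon})$, for some $\epsilon>0$ \cite{AA}.
\end{enumerate}

In (R4) the graph is in fact $O(r^{7/4})$. Indeed, if a minimal graph $v$ over $C$ is $O(r^{1+\epsilon})$, then $Lv=O(r^{2\epsilon-1})$. The expansion on the cone improves the rate, and this can be repeated because no exponent lies in $(1,2)$.

\subsection{The structure near a singular point}

\begin{lemma}\label{lem:decay}
There are constants $\eta,c_1>0$ with the following property. Let $\varrho>4|t|$, and let $v$ be a normal field on $H_t\cap B_\varrho$ with minimal graph and $|v|/r+|\nabla v|\le\eta$. Assume that $v$ is normalized if $t\ne0$, and that $v=O(r^{7/4})$ if $t=0$. Then $|v|\le c_1\varrho\,(r/\varrho)^{7/4}$.
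\end{lemma}

\begin{proof}
Otherwise there are examples with $\varrho=1$, $\eta_i\to0$ and $N_i=\sup r^{-7/4}|v_i|\to\infty$, where each $N_i$ is finite. Since $|v_i|\le\eta_ir$, half of the supremum is attained at radii $r_i\to0$. The minimal surface equation can be written as a linear equation for $v_i$. By interior estimates, its coefficients tend to those of $L$ at the scale $r$. Dilate by $1/r_i$ and divide $v_i$ by $N_ir_i^{7/4}$. The limit contradicts Lemma~\ref{lem:liouville} with $\mu=\frac74$.
\end{proof}

\begin{proposition}\label{pro:local}
Let minimal hypersurfaces $\Sigma_i$ converge to $\M$ as varifolds, and fix $j$. After passing to a subsequence, there are $\delta>0$, points $o_i\to p_j$, matrices $\Omega_i\to0$ in $\mathfrak m_j$ and numbers $t_i\to0$ with the following property. In $B_\delta$, the hypersurface $e^{-\Omega_i}(\Sigma_i-o_i)$ is the graph over $H^j_{t_i}$ of a field $v_i$ with $\sup_i\|v_i\|_{2,7/4}<\infty$, and $v_i$ is normalized if $t_i\ne0$.
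\end{proposition}

\begin{proof}
By Allard's theorem the convergence is smooth on compact subsets of $\Mreg$. By the monotonicity formula,
\begin{equation}\label{density}
\limsup_{i\to\infty}\frac{|\Sigma_i\cap B_{\tau_i}(x_i)|}{\frac43\pi\tau_i^3}\le\frac\pi2\qquad\text{whenever } x_i\to p_j,\ \tau_i\to0 .
\end{equation}
Fix a small closed ball $B_{\delta_0}(p_j)$.

\emph{Step 1: the smallest scale.} Suppose that every $\Sigma_i$ has a singular point $o_i$ in this ball. Then $o_i\to p_j$. By (R1) and \eqref{density}, the tangent cones at $o_i$ have smooth links, and their densities tend to $\pi/2$. They subconverge to a Clifford cone, and the links converge smoothly by Allard's theorem. So the links are tori for large $i$, and (R2) shows that they are Clifford tori. Put $t_i=0$. By (R4), $\Sigma_i$ is near $o_i$ a graph of size $O(r^{7/4})$ over its tangent cone.

Otherwise we may assume that all $\Sigma_i$ are smooth in the ball. The maximum of $|A|$ there tends to infinity, and it is attained at points tending to $p_j$. Rescale at these points so that the maximum becomes $1$. By \eqref{density}, a subsequence converges smoothly with multiplicity one to a nonflat proper minimal hypersurface, with density at most $\pi/2$ at infinity. By (R1) and (R3), it is similar to $H$. Now apply Lemma~\ref{lem:normalize}. We obtain $o_i\to p_j$, orthogonal maps $O_i$ and positive $t_i\to0$ such that $O_i^{-1}(\Sigma_i-o_i)/t_i\to H$ smoothly, with normalized graphs.

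In both cases, after a rigid motion, $\Sigma_i$ is near the origin the graph of a field $v_i$ over $H_{t_i}$.

\emph{Step 2: extension of the graph.} Let $\varrho_i$ be the supremum of the radii $\varrho\le\delta_0/2$ for which this graph extends in $\Sigma_i$ over $H_{t_i}\cap B_\varrho$ with $|v_i|/r+|\nabla v_i|\le\eta$. Then $\varrho_i>0$ and $t_i/\varrho_i\to0$.

Suppose that $\varrho_i\to0$ along a subsequence, and let $\Sigma$ be a varifold limit of $\Sigma_i/\varrho_i$. By \eqref{density}, its density ratios about $0$ are at most $\pi/2$. By Lemma~\ref{lem:decay}, it contains a graph of size $O(r^{7/4})$ over $C\cap B_1$. So its density at $0$ is at least $\pi/2$. The monotonicity formula shows that $\Sigma$ is a cone, and hence $\Sigma=C$. By Allard's theorem the convergence is smooth in $B_4\setminus B_{1/4}$. The graph therefore extends to the radius $2\varrho_i$ with the same bound, which is a contradiction.

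Thus $\varrho_i$ is bounded below. Lemma~\ref{lem:decay} and Schauder estimates bound $\|v_i\|_{2,7/4}$ on a fixed ball.

\emph{Step 3: conclusion.} In a fixed annulus the graph is all of $\Sigma_i$, by smooth convergence. Any other part of $\Sigma_i$ inside the annulus would be a compactly supported stationary varifold, so there is none. The graphs subconverge to a piece of $\M$, and the bound $O(r^{7/4})$ shows that the underlying cones converge to $C_j$. Hence the rotated models have the form $e^{\Omega_i}H^j_{\pm t_i}$, with $\Omega_i\in\mathfrak m_j$ and $\Omega_i\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}(c)}
\emph{Existence.} It suffices to argue along a subsequence. Write $E_i=b_i+d_i$, and apply Proposition~\ref{pro:local} for $j=1,2,3$. We obtain points $o_{i,j}$, matrices $\Omega_{i,j}$ and vectors $t^i\in\R^3$. Translate $\Sigma_i$ so that $o_{i,1}=e^{E_i}p_1$, and put $a_{i,j}=o_{i,j}-e^{E_i}p_j$. These data define $\lambda_i\to0$ in $\cP$.

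Near $p_j$, the hypersurface $\Ap_{t^i}$ is a graph over $p_j+H^j_{t^i_j}$ of size $O(r^3)$, with all derivatives, and the two coincide for $r\le R|t^i_j|$. Hence $\Theta_{\lambda_i,b_i}^{-1}(\Sigma_i)$ is the graph over $\Ap_{t^i}$ of a field $u_i\in\mathcal X_{t^i}$ with $\sup_i\|u_i\|_{2,7/4}<\infty$. On $\{r\le\tau\}$, the norm $\|u_i\|_{2,3/2}$ is therefore $O(\tau^{1/4})$, uniformly in $i$. On $\{r\ge\tau\}$ it tends to zero by smooth convergence. So $\|(u_i,\lambda_i)\|\to0$. By \eqref{unique}, $d_i=d(b_i,t^i)$ and $\Sigma_i=\M_{b_i,t^i}$ for large $i$.

\emph{Uniqueness.} The matrix $E$ determines $b$. If uniqueness failed in every neighbourhood $\mathcal U$, there would be sequences $(b,t),(b,t')\to0$, with $t\ne t'$, for which $\M_{b,t'}$ is a translate of $\M_{b,t}$. Limits of these translations, reduced modulo the lattices, are periods of $\M$. So we may assume that the translations tend to zero. By (b), $t_j=0$ if and only if $t_j'=0$.

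Let $t_j\ne0$. In the first description, the curvature near $p_j$ is $O(1/r)$, and its maximum is comparable to $1/|t_j|$. The same holds in the second description, with $t_j'$. So $|t_j|$ and $|t'_j|$ are comparable, and the two centres are at distance $O(|t_j|)$. At the scale $|t_j|$, the similarity relating the two descriptions subconverges to a map $x\mapsto kx+v$, $k>0$, which takes $H^j_{\sgn t_j}$ to $H^j_{\sgn t'_j}$. Since the distance from both hypersurfaces to $C_j$ tends to zero at infinity, $v=0$. Comparing their points closest to the origin, we find that $k=1$ and that the signs agree. Both graphs are normalized, so $t_j=t_j'$ by Lemma~\ref{lem:normalize}. This contradicts $t\ne t'$. \qed

\section{Desingularization: proof of Theorem~\ref{thB}}\label{sec:thB}

\emph{Proof of} (a). Let $\mathcal W$ be the space of Jacobi fields $J$ on $\Mreg$ such that $J-(Bx)^\perp$ is periodic for some $B\in\cD$, and
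$$
J=\re\bigl(\gamma_j\,r^{-3/2+\ii\omega}\bigr)\,D_j(x-p_j)+O(1)\qquad\text{near }p_j,
$$
for some $\gamma_j\in\C$. Put $\gamma(J)=\sum\gamma_jD_j\in\cD\otimes\C$. By Theorem~\ref{thC}, $\gamma(J)=0$ implies $B=0$. So $B=\ell(\gamma(J))$ for a real linear map $\ell$ defined on $\gamma(\mathcal W)$.

Take a sequence $0\ne t\to0$ along which $c_0Z(t_j)/|t|^{3/2}\to\gamma_j$ for each $j$. By \eqref{ht} and \eqref{size}, $\M_{0,t}$ is a graph of size $O(|t|^{3/2})$ over compact subsets of $\Mreg$. After division by $|t|^{3/2}$, these graphs subconverge to a Jacobi field $J$. The contributions of $u$ and $\lambda$ to $J$ are locally bounded, and the contribution of $\Ap_t$ is given by \eqref{ht}. Hence $J\in\mathcal W$, with coefficients $\gamma_j$ and with $B=\lim d(0,t)/|t|^{3/2}$.

Taking $t$ on the coordinate axes, we see that $\gamma(\mathcal W)=\cD\otimes\C$. Since the sequence was arbitrary, we also get
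$$
d(0,t)=\ell\Bigl(c_0\sum_jZ(t_j)D_j\Bigr)+o(|t|^{3/2}).
$$
The coordinate permutations act on $\mathcal W$, and they act on both $\gamma(J)$ and $B$ by conjugation. The representation $\cD$ of $S_4$ is absolutely irreducible. By Schur's lemma, $\ell(\gamma)=\re(\kappa_0\gamma)$ for some $\kappa_0\in\C$.

Suppose that $\kappa_0=0$. Then $\mathcal W$ contains periodic fields with $\gamma=D_1$ and with $\gamma=\ii D_1$. Their leading terms at $p_1$ are $r^{-1/2}\cos(\omega\log r)$ and $-r^{-1/2}\sin(\omega\log r)$. Apply Green's formula to these two fields on $\{r>\tau\}\subset\M/\Lambda$. The boundary term must vanish. On the other hand, as $\tau\to0$ it tends to $\pm2\pi^2\omega$, since by interior estimates the bounded remainders contribute $O(\tau^{1/2})$. So $\kappa_0\ne0$, and (a) holds with $\kappa=\kappa_0c_0$.

\emph{Proof of} (b) \emph{and} (c). Choose $\tau_0>0$ such that $\kappa Z(\tau_0)$ is real, and put $\tau_m=e^{-\pi m/\omega}\tau_0$. The numbers $\kappa Z(\tau_m)$ are real, have modulus $|\kappa|\tau_m^{3/2}$, and alternate in sign.

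Consider the cube $I_m=[\tau_{m+1},\tau_m]^3$ for large $m$. By (a), the coefficient of $D_j$ in $d(0,t)$ has strictly opposite signs on the faces $t_j=\tau_m$ and $t_j=\tau_{m+1}$. By continuity, the same holds for $d(b,t)-e$ whenever $b\in\cB$ and $e\in\cD$ are small enough, depending on $m$. The Poincar\'e--Miranda theorem then gives $t\in I_m$ with $d(b,t)=e$. The hypersurface $\M_{b,t}$ is smooth, and its lattice of periods is $\Lambda_{b+e}$. Its maximal curvature is comparable to $1/\tau_m$. Taking $N$ widely separated values of $m$ proves (c).

For $b=e=0$, the construction works for all large $m$, and the resulting hypersurfaces converge to $\M$. Their quotients are all diffeomorphic to $\Ap_t/\Lambda$ with $t_1,t_2,t_3>0$. The convergence is smooth on compact subsets of $\Mreg$, and $\Mreg/\Lambda$ has infinite index with respect to compactly supported variations \cite[\S8]{Tk}. So their indices tend to infinity. \qed

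\section{Remarks and open questions}\label{sec:remarks}

\subsection{The scope of the classification}
Theorem~\ref{thA} is local. It concerns hypersurfaces near $\M$ whose periods form a lattice near $\Lambda$. The proof of (c) applies without change to all stationary integral varifolds without boundary mod $2$; varifolds with triple junctions are not covered. For $\M$ itself, \cite{Tk} provides an analytic chart at each singular point. For the deformations we obtain the weaker graphical description given in the introduction.

Theorem~\ref{thA}(c) also gives a local answer to the second question of \cite[\S9.3]{Tk}. Up to translation, $\M$ is the only $\Lambda$-periodic minimal hypersurface in a neighbourhood of $\M$ with three singular points per period.

\subsection{Open questions}

\begin{question}
How far does the six-parameter family $\M_{b,0}$ extend, and how does it degenerate?
\end{question}

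\begin{question}
What are the bounded Jacobi fields of $\M$ which are periodic only under a sublattice of $\Lambda$? For the sublattice $\Z^4$, the quotient is two-sided and has six singular points.
\end{question}

\end{document}
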